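# A short construction of one-pole Green functions with prescribed Lelong number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin proved that for every $n\ge2$ and $\lambda\in[0,1]$ there is a Green function on $\mathbf P^n$ with a single pole of Lelong number $\lambda$. The case $\lambda=0$ contains Li and Xia's disproof of the zero-mass conjecture. We give a short, self-contained proof, based on one explicit polynomial recursion that covers all $n$ and $\lambda$. We also show that the Green function can be taken smooth off its pole, and we give a closed formula when $\lambda>0$.

## 1. Introduction

Write $x=(x_0,\dots,x_n)$ for homogeneous coordinates on $\mathbf P^n$, and put $a=[1:0:\cdots:0]$. Let $dd^c=\frac i\pi\partial\bar\partial$, and let $\omega=dd^c\log\|x\|$ be the Fubini–Study form, so that $\int\omega^n=1$.

Following [CGZ], an $\omega$-plurisubharmonic ($\omega$-psh) function $G$ belongs to $DMA(\mathbf P^n,\omega)$, with $(\omega+dd^cG)^n=\mu$, if $(\omega+dd^cG_k)^n\to\mu$ weakly for every sequence of bounded $\omega$-psh functions $G_k\downarrow G$. The Lelong number of $G$ at $a$ is
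$$
\nu(G,a)=\liminf_{z\to0}\frac{u(z)}{\log\|z\|},\qquad\text{where } u(z)=G([1:z])+\log\|(1,z)\|.
$$

**Theorem** (Qin [Q, Theorem 1.1]). *Let $n\geq2$ and $\lambda\in[0,1]$. There is an $\omega$-psh function $G\in DMA(\mathbf P^n,\omega)$ such that $e^G$ is continuous on $\mathbf P^n$ and*
$$
G^{-1}(-\infty)=\{a\},\qquad(\omega+dd^cG)^n=\delta_a,\qquad \nu(G,a)=\lambda .
$$
*In particular, $G$ is continuous on $\mathbf P^n\setminus\{a\}$.*

Lelong numbers of $\omega$-psh functions are at most $1$ [CG, Proposition 2.1], and the unitary group acts transitively on $\mathbf P^n$. So $[0,1]$ is the exact range of Lelong numbers of one-pole Green functions at every point.

### Previous work

Coman and Guedj [CG] obtained all rational $\lambda\in(0,1]$ on $\mathbf P^2$. Their question about the other values is [DGZ, Question 9].

Li and Xia [LX] disproved the Guedj–Rashkovskii zero-mass conjecture by constructing a psh function on the polydisc with an isolated pole, Monge–Ampère measure $\delta_0$ and Lelong number $0$. They compose maps $(z,w)\mapsto(\frac12w^2,\frac12z^2+\varepsilon_jw)$ and truncate the resulting potentials at moving levels to obtain a decreasing sequence.

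Qin's proof of the Theorem, the only one I know of, adapts that scheme to endomorphisms of $\mathbf P^2$ of varying degrees. It uses inductively chosen truncation levels, comparison and persistence estimates for the truncations, a Schwarz lemma, and a separate construction for $\lambda=1$. For $n>2$ it adds a suspension argument based on Błocki's max-product formula and plurifine locality.

### What is new

The main contribution is a proof that needs none of these steps. We take
$$
G([x])=\log\max\{h(x),|x_2|,\dots,|x_n|\}-\log\|x\|, \tag{1}
$$
where $h=\lim_j|P_j|^{1/2^j}$ and
$$
P_0=x_1,\qquad P_j=P_{j-1}^2+2^{-j2^j}\,x_0^{2^j-k_j}x_2^{k_j},\qquad k_j=\max\{1,\lceil2^j\lambda\rceil\}. \tag{2}
$$
Three observations make the proof short.

* The functions $|P_j|^{1/2^j}$, unlike their logarithms, converge locally uniformly by one elementary inequality. No truncation is needed.
* Every perturbation in (2) vanishes on $\{x_2=0\}$, so the limit automatically has only one pole.
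* Off the pole, the potential of $G$ is locally a maximum of at most $n$ pluriharmonic functions. This gives the Monge–Ampère equation in all dimensions at once.

Section 3 proves two further facts that are not in [Q] or [LX]. For $\lambda>0$, one can replace $h$ by a product of two powers, with no limit at all. For every $\lambda$, one can take $G$ to be $C^\infty$ off $a$.

### Sources of ideas

Lowering the Lelong number by small low-order perturbations, and testing it on a positive real ray, are ideas of [LX]. Letting the ratio of order to degree tend to $\lambda$, and the total-mass argument that ends Lemma 2, are as in [Q]. Formula (1) is a transcendental variant of the Green functions of rational maps in [CG, §2.2]. Repeatedly squaring and perturbing one polynomial is the mechanism of Wermer's examples [W], [Du], and limit potentials that are pluriharmonic off a Wermer-type set appear in [HST]. The regularized maximum in Lemma 1 is standard [De, Chapter I].

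### Tools

The proof of the Theorem uses only two standard facts about the Monge–Ampère operator of locally bounded functions.

* **(A)** If locally bounded psh functions $u_k$ on an open subset of $\mathbf C^n$ decrease to a locally bounded psh function $u$, then $(dd^cu_k)^n\to(dd^cu)^n$ weakly (Bedford–Taylor [BT]).
* **(B)** If $\varphi$ is a bounded $\omega$-psh function on $\mathbf P^n$, then $(\omega+dd^c\varphi)^n$ is a probability measure (Stokes' theorem).

## 2. Proof of the Theorem

The first lemma is well known. We include its proof for completeness.

**Lemma 1.** *If $f_1,\dots,f_n$ are real pluriharmonic functions on an open subset of $\mathbf C^n$, then $(dd^c\max_pf_p)^n=0$.*

*Proof.* Fix a smooth probability density $\theta$ on $\mathbf R^n$ supported in $[0,1]^n$. For $\varepsilon>0$ put
$$
M_\varepsilon(s)=\int\max_p\,(s_p+\varepsilon t_p)\,\theta(t)\,dt,\qquad s\in\mathbf R^n. \tag{3}
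$$
This function is smooth and convex, and it decreases to $\max_ps_p$ as $\varepsilon\downarrow0$. With $\mathbf 1=(1,\dots,1)$ we have $M_\varepsilon(s+c\mathbf 1)=M_\varepsilon(s)+c$, so the Hessian of $M_\varepsilon$ annihilates $\mathbf 1$.

Let $f=(f_1,\dots,f_n)$. Since the $f_p$ are pluriharmonic, the complex Hessian of $M_\varepsilon\circ f$ is
$$
J\,(\operatorname{Hess}M_\varepsilon)(f)\,J^*,\qquad J=(\partial f_p/\partial z_k)_{k,p}.
$$
This matrix is positive semidefinite and singular. Hence $M_\varepsilon\circ f$ is psh and $(dd^c(M_\varepsilon\circ f))^n=0$. Let $\varepsilon\downarrow0$ and apply (A). ∎

**Lemma 2.** *Let $h:\mathbf C^{n+1}\to[0,\infty)$ be continuous, and suppose that*

* (i) *$h(cx)=|c|\,h(x)$ for all $c\in\mathbf C$;*
* (ii) *$h(x)=|x_1|$ whenever $x_2=0$;*
* (iii) *$\log h$ is pluriharmonic on $\{h>0\}$.*

*Then the function $G$ defined by (1) has all the properties in the Theorem, except possibly $\nu(G,a)=\lambda$.*

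*Proof.* By (i), $e^G$ is a well-defined continuous function on $\mathbf P^n$. By (ii), it vanishes exactly where $x_1=\dots=x_n=0$, that is, at $a$.

In an affine chart $\{x_i=1\}$, the local potential of $G$ is $\log\max\{h,|x_2|,\dots,|x_n|\}$. Near a point $b\ne a$, the entries that vanish at $b$ do not attain the maximum and can be discarded. By (iii), the potential is then a maximum of at most $n$ pluriharmonic functions. So it is psh near $b$, and Lemma 1 (with repeated functions if necessary) gives
$$
(\omega+dd^cG)^n=0\quad\text{on }\mathbf P^n\setminus\{a\}. \tag{4}
$$
At $a$ the potential is upper semicontinuous with value $-\infty$, so the sub-mean inequality there is trivial. Thus $G$ is $\omega$-psh on $\mathbf P^n$.

Let $G_k\downarrow G$ be any sequence of bounded $\omega$-psh functions. By (B), the measures $(\omega+dd^cG_k)^n$ are probability measures. By (A) and (4), their mass on each compact subset of $\mathbf P^n\setminus\{a\}$ tends to $0$. Hence they converge weakly to $\delta_a$. This says that $G\in DMA(\mathbf P^n,\omega)$ and $(\omega+dd^cG)^n=\delta_a$. ∎

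**Proof of the Theorem.** Define $P_j$ by (2). Since $1\le k_j\le2^j$, each $P_j$ is a homogeneous polynomial of degree $2^j$. Put
$$
h_j=|P_j|^{1/2^j},\qquad \lambda_j=k_j/2^j,
$$
so that $\lambda\le\lambda_j\le1$ and $\lambda_j\to\lambda$.

*Step 1: the limit.* For $A,B\in\mathbf C$ and $0<r\le1$ we have $\big||A+B|^r-|A|^r\big|\le|B|^r$. Applying this to (2) with $r=2^{-j}$ gives
$$
|h_j-h_{j-1}|\le2^{-j}|x_0|^{1-\lambda_j}|x_2|^{\lambda_j}\le2^{-j}\|x\|. \tag{5}
$$
So $h_j$ converges locally uniformly on $\mathbf C^{n+1}$ to a continuous function $h$.

Each $h_j$ satisfies (i) and (ii), because $P_j$ is homogeneous and equals $x_1^{2^j}$ on $\{x_2=0\}$. Hence $h$ satisfies (i) and (ii). Near a point where $h>0$, the polynomials $P_j$ have no zeros for large $j$, so $\log h$ is a uniform limit of the pluriharmonic functions $2^{-j}\log|P_j|$. This proves (iii), and Lemma 2 applies.

*Step 2: the Lelong number.* The potential of $G$ in the chart $x=(1,z)$ is
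$$
u(z)=\log\max\{h(1,z),|z_2|,\dots,|z_n|\}.
$$
For $0<\|z\|\le1$, summing (5) gives
$$
h(1,z)\le|z_1|+\sum_{j\ge1}2^{-j}|z_2|^{\lambda_j}\le2\|z\|^\lambda .
$$
Thus $u(z)\le\lambda\log\|z\|+\log2$, and so $\nu(G,a)\ge\lambda$.

At $x=(1,0,t,0,\dots,0)$ with $t>0$, both summands in the recursion (2) are nonnegative. Keeping only the first gives $h_j\ge h_{j-1}$, and keeping only the second gives $h_j\ge2^{-j}t^{\lambda_j}$. Hence $h\ge h_j\geq 2^{-j}t^{\lambda_j}$ at this point, and
$$
u(0,t,0,\dots,0)\ge\lambda_j\log t-j\log2\qquad\text{for all }t>0,\ j\ge1 .
$$
Dividing by $\log t$ and letting $t\to0$ with $j$ fixed gives $\nu(G,a)\le\lambda_j$. Since $\lambda_j\to\lambda$, we conclude that $\nu(G,a)=\lambda$. ∎

## 3. Complements

### A closed formula for positive Lelong numbers

For $\lambda=1$ one can simply take $h=|x_1|$ in (1). The other positive values, including the irrational ones, do not need the recursion either.

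**Proposition 3.** *Let $0<\lambda<1$, let $d>1/\lambda$ be an integer, and put*
$$
h(x)=|x_1|^{\alpha}\,\big|x_1^d+x_0^{d-1}x_2\big|^{\beta},\qquad \alpha=\frac{d\lambda-1}{d-1},\quad\beta=\frac{1-\lambda}{d-1}.
$$
*Then the function $G$ defined by (1) satisfies all the conclusions of the Theorem.*

*Proof.* We have $\alpha,\beta>0$ and $\alpha+d\beta=1$, so $h$ is continuous and satisfies (i) and (ii). Condition (iii) is clear, so Lemma 2 applies.

Also $\alpha+\beta=\lambda$. Hence $h(1,z)\le2^\beta\|z\|^\lambda$ for $\|z\|\le1$, and $h(1,t,t,0,\dots,0)\ge t^\lambda$ for $t>0$. As in Step 2, these two bounds give $\nu(G,a)=\lambda$. ∎

### Smoothness off the pole

**Proposition 4.** *For every $n\ge2$ and $\lambda\in[0,1]$, the function in the Theorem can be chosen $C^\infty$ on $\mathbf P^n\setminus\{a\}$.*

*Proof.* Formula (3) makes sense when some of the $s_p$ equal $-\infty$. With $h$ and $G$ as in Section 2, put
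$$
\widetilde G([x])=M_1\big(\log h(x),\log|x_2|,\dots,\log|x_n|\big)-\log\|x\| .
$$
This is well defined on $\mathbf P^n$ because $M_1(s+c\mathbf 1)=M_1(s)+c$. Moreover $G\le\widetilde G\le G+1$.

Work in an affine chart near a point $b\neq a$. The arguments of $M_1$ that equal $-\infty$ at $b$ stay more than $1$ below the largest argument near $b$. They can therefore be replaced by a sufficiently negative constant without changing the integral (3). So the local potential of $\widetilde G$ has the form $M_1\circ f$ with $f_1,\dots,f_n$ pluriharmonic. By the proof of Lemma 1, it is smooth and psh, with zero Monge–Ampère measure.

The bounds $G\le\widetilde G\le G+1$ show that $e^{\widetilde G}$ is continuous at $a$ with value $0$. The proof of Lemma 2 from (4) onward now applies to $\widetilde G$ without change. The same bounds give $\nu(\widetilde G,a)=\lambda$. ∎

### The zero-mass conjecture

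Take $\lambda=0$, and let $\widetilde u(z)=\widetilde G([1:z])+\log\|(1,z)\|$. This function is psh on $\mathbf C^n$, smooth off the origin, and has Lelong number $0$ at the origin.

The locally bounded psh functions $\max\{\widetilde G([1:z]),-k\}+\log\|(1,z)\|$ decrease to $\widetilde u$, and their Monge–Ampère measures tend to $\delta_0$ by Proposition 4. Demailly's Monge–Ampère measure of a psh function with an isolated singularity is the limit of the measures along any such decreasing sequence [De, Chapter III, Corollary 4.3]. Hence $(dd^c\widetilde u)^n=\delta_0$.

This recovers the theorem of Li and Xia in every dimension $n\ge2$. It also shows that the zero-mass conjecture fails for functions that are smooth outside the pole.

## References

[BT] E. Bedford and B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982), 1–40.

[CG] D. Coman and V. Guedj, *Quasiplurisubharmonic Green functions*, J. Math. Pures Appl. 92 (2009), 456–475.

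[CGZ] D. Coman, V. Guedj and A. Zeriahi, *Domains of definition of Monge–Ampère operators on compact Kähler manifolds*, Math. Z. 259 (2008), 393–418.

[De] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, 2012.

[DGZ] S. Dinew, V. Guedj and A. Zeriahi, *Open problems in pluripotential theory*, Complex Var. Elliptic Equ. 61 (2016), 902–930.

[Du] R. Dujardin, *Wermer examples and currents*, Geom. Funct. Anal. 20 (2010), 398–415.

[HST] T. Harz, N. Shcherbina and G. Tomassini, *Wermer type sets and extension of CR functions*, Indiana Univ. Math. J. 61 (2012), 431–459.

[LX] L. Li and M. Xia, *A counterexample to the zero-mass conjecture*, arXiv:2607.26549 (2026).

[Q] X. Qin, *Prescribed Lelong numbers for one-pole Green functions on complex projective space*, arXiv:2609.02513 (2026).

[W] J. Wermer, *Polynomially convex hulls and analyticity*, Ark. Mat. 20 (1982), 129–135.
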